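\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Braid images of group-type and Gaussian BVSs]{Braid Images of Group-Type and Gaussian Braided Vector Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo and Rowell proved that unitary quasi-braided vector spaces of group-type have virtually abelian braid group images, and that Gaussian braided vector spaces have finite ones. We deduce both results from one elementary lemma on finite sets closed under conjugation. In the group-type case a normalization of determinants replaces all of the representation theory, and unitarity is not needed. As a supplement, we show that the group-type images are finite when the braiding has finite order.
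\end{abstract}
\maketitle

\section{Introduction}

Let $\B_n$ be the braid group, with generators $\sigma_1,\ldots,\sigma_{n-1}$ and relations
\begin{enumerate}
\item[(R1)] $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$,
\item[(R2)] $\sigma_i\sigma_j=\sigma_j\sigma_i$ whenever $|i-j|\geq 2$.
\end{enumerate}
A \textbf{braided vector space} (BVS) is a finite-dimensional complex vector space $V$ with an operator $c\in GL(V\ot V)$ such that $c\ot I$ and $I\ot c$ satisfy (R1). Letting $\sigma_i$ act by $c$ on the factors $i$ and $i+1$ gives a representation $\rho$ of $\B_n$ on $V^{\ot n}$. When $c$ is unitary it can be used as a quantum gate, and $\rho(\B_n)$ describes what that gate can compute.

A group is \textbf{virtually abelian} if some subgroup of finite index is abelian. Refining a conjecture of Rowell and Wang \cite{RW}, Galindo and Rowell proposed:

\begin{conj}[{\cite[Conjecture 1.1]{GR}}]\label{conj}
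For a unitary BVS $(V,c)$ and any $n$, the group $\rho(\B_n)$ is
\begin{enumerate}
\item[(a)] virtually abelian, and
\item[(b)] finite if the order of $c$ is finite.
\end{enumerate}
\end{conj}

As far as we know this is still open. See \cite{GR2} for recent evidence and \cite{Ga} for its bearing on the property $F$ conjecture. The main result of \cite{GR} concerns two families, whose definitions are recalled in Sections \ref{gaussian} and \ref{grouptype}.

\begin{theorem}[{\cite[Proposition 3.6 and Corollary 4.17]{GR}}]\label{main}
For every $n$, the image of $\B_n$ is
\begin{enumerate}
\item finite for every Gaussian BVS, and
\item virtually abelian for every unitary BVS or quasi-BVS of group-type.
\end{enumerate}
\end{theorem}

Most of the work lies in (2), which is a statement about twisted Yetter-Drinfeld modules over a possibly infinite group $G$. For finite $G$, Etingof, Rowell and Witherspoon \cite{ERW} proved finiteness of the image by passing to the regular module of the twisted double, on which braids act by monomial matrices. For infinite $G$ that module is infinite-dimensional. The proof in \cite{GR} describes $G$ as a central extension, classifies the irreducible projective representations of its centralizers by Mackey theory, deduces a classification of the irreducible unitary modules, and embeds each of them in a monomial one. We know of no other proof for infinite $G$.

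The proof given here uses none of these steps. We rescale each homogeneous block of the operators occurring in the braiding so that it has determinant $1$. There are finitely many ways to do so, and the resulting finite set of operators is closed under conjugation, whatever the twisting cocycle. The group it generates therefore has center of finite index, and (2) follows at once, without unitarity (Theorem \ref{va}). The argument depends on no outside result.

The same lemma on conjugation gives (1) (Proposition \ref{gaussfinite}). Here the gain is smaller. As in \cite{GJ,GR,GR2}, the point is that the braiding normalizes a finite group, and the lemma removes the analysis of the center and of the scalar kernel made in \cite{GR}.

Subsection \ref{finiteorder} is not needed for Theorem \ref{main}. It proves Conjecture \ref{conj}(b) for quasi-BVSs of group-type, which \cite{GR} obtains for finite $G$.

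\section{Preliminary Results}

Subgroups, quotients and finite direct products of virtually abelian groups are virtually abelian, and so is a group with a virtually abelian subgroup of finite index. Beyond this, Theorem \ref{main} requires only the following classical facts about groups. A version of (a) is applied to $G$ itself in \cite[Lemma 4.6]{GR}, and (b) is Dicman's lemma \cite[14.5.7]{Ro}.

\begin{lemma}\label{key}
Let $H$ be a group generated by a finite set $S$ such that $sts^{-1}\in S$ for all $s,t\in S$.
\begin{enumerate}
\item[(a)] The center $\Zz(H)$ has finite index in $H$.
\item[(b)] If the elements of $S$ have finite order, then $H$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conjugation by $s\in S$ maps the finite set $S$ injectively to itself, so permutes it. Thus $H$ acts on $S$ by conjugation, and the kernel is $\Zz(H)$.

(b) Choose $e\geq1$ with $s^e=1$ for all $s\in S$, and write $h\in H$ as a shortest product of elements of $S$. Suppose some $s$ occurs $e$ times. Move these occurrences to the front, leftmost first, using $ts=s(s^{-1}ts)$. This preserves the length, and then $s^e$ cancels, a contradiction. So the length is at most $(e-1)|S|$.
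\end{proof}

\section{Gaussian Braided Vector Spaces}\label{gaussian}

Fix $m\geq1$. Put $q=e^{2\pi\ii/m}$ if $m$ is odd and $q=e^{\pi\ii/m}$ if $m$ is even. In both cases $q^2$ has order $m$, and $q^{j^2}$ depends only on $j$ modulo $m$. Let $V$ have basis $\e_0,\ldots,\e_{m-1}$, put $\e_m=\e_0$, and define
$$A\e_j=q^{-j}\e_{j+1},\qquad B\e_j=q^{j}\e_{j+1}\qquad(0\leq j<m).$$
The \textbf{Gaussian BVS} of \cite{GR} is $(V,R)$, where
$$R=f(U),\qquad U=A\ot B,\qquad f(t)=\frac1{\sqrt m}\sum_{j=0}^{m-1}q^{j^2}t^j.$$
Write $U_i$ and $R_i=f(U_i)$ for the copies of $U$ and $R$ on the factors $i,i+1$ of $V^{\ot n}$. Since $A^m$ and $B^m$ are mutually inverse scalars and $BA=q^2AB$, we have
$$U_i^m=I,\qquad U_iU_{i\pm1}=q^{\pm2}U_{i\pm1}U_i,\qquad U_iU_j=U_jU_i\quad(|i-j|\geq2).$$
In particular the group $T=\langle qI,U_1,\ldots,U_{n-1}\rangle$ is finite.

\begin{prop}\label{gaussfinite}
The group $H=\langle R_1,\ldots,R_{n-1}\rangle$ is finite.
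\end{prop}

\begin{proof}
Completing the square gives $f(q^{2k})=q^{-k^2}f(1)$. By Gauss's evaluation of quadratic sums \cite[Chapter 2]{Da}, $f(1)$ equals $1$ if $m\equiv1\pmod 4$, $\ii$ if $m\equiv3\pmod4$, and $e^{\pi\ii/4}$ if $m$ is even. As $U_i$ is diagonalizable with eigenvalues of the form $q^{2k}$, we get $R_i^{8m}=I$.

The same formula shows that $f(q^{\pm2}t)=q^{-1}t^{\mp1}f(t)$ when $t^m=1$. Hence
\begin{equation}\label{clifford}
R_iU_{i\pm1}=U_{i\pm1}f(q^{\pm2}U_i)=q^{-1}U_{i\pm1}U_i^{\mp1}R_i,
\end{equation}
and $R_i$ commutes with every other $U_j$. So $H$ normalizes $T$, and the conjugates $hR_ih^{-1}=f(hU_ih^{-1})$, for $h\in H$, all lie in the finite set $f(T)$. Apply Lemma \ref{key}(b) to the set of these conjugates.
\end{proof}

This proves Theorem \ref{main}(1).

\begin{remark}
Equation \eqref{clifford} also shows that $(V,R)$ is a BVS. Conjugation by $R_1R_2$ takes $U_1$ to $q^{-2}U_1U_2U_1^{-1}=U_2$. It therefore takes $R_1$ to $R_2$, which is (R1).
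\end{remark}

\section{Quasi-braided vector spaces of group-type}\label{grouptype}

\subsection{Twisted Yetter-Drinfeld modules}

We follow the conventions of \cite[Section 4.1]{GR}. Let $G$ be a group, let $\omega\in Z^3(G,\C^\times)$, and write $g\tr x=gxg^{-1}$. An \textbf{$\omega$-twisted Yetter-Drinfeld module} is a graded space $V=\bigoplus_{x\in G}V_x$ with operators $\pi(g)\in GL(V)$, $g\in G$, such that $\pi(g)V_x=V_{g\tr x}$ and
\begin{equation}\label{proj}
\pi(gh)=\gamma_{g,h}(x)\,\pi(g)\pi(h)\quad\text{on }V_x,
\end{equation}
where
$$\gamma_{g,h}(x)=\frac{\omega(g,h,x)\,\omega((gh)\tr x,g,h)}{\omega(g,h\tr x,h)}.$$
We always take $V$ finite-dimensional. Its \textbf{support} $X=\{x\in G:V_x\neq0\}$ is then finite and closed under conjugation.

These modules form a braided category, with associator $\omega$ and braiding $c(v\ot w)=\pi(x)w\ot v$ for $v\in V_x$. Bracket $V^{\ot n}$ from the left and decompose it as
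$$V^{\ot n}=\bigoplus_{\x\in X^n}V_\x,\qquad V_\x=V_{x_1}\ot\cdots\ot V_{x_n}.$$
On $V_\x$ the braid group representation is given by
\begin{equation}\label{action}
\rho(\sigma_i)(v_1\ot\cdots\ot v_n)=a_i(\x)\,v_1\ot\cdots\ot\pi(x_i)v_{i+1}\ot v_i\ot\cdots\ot v_n.
\end{equation}
The scalar comes from the two changes of bracketing: $a_1(\x)=1$, and for $i>1$
$$a_i(\x)=\frac{\omega(x_1\cdots x_{i-1},\,x_i,\,x_{i+1})}{\omega(x_1\cdots x_{i-1},\,x_i\tr x_{i+1},\,x_i)}.$$

A \textbf{quasi-BVS of group-type} is by definition such a module for which the action is faithful and $X$ generates $G$ \cite[Definition 4.4]{GR}. We need neither condition.

A BVS is of \textbf{group-type} \cite{AS} if $c(\e_j\ot z)=g_jz\ot\e_j$ for all $z\in V$, for some basis $\{\e_j\}$ and some $g_j\in GL(V)$. This falls under the case $\omega=1$. Indeed, let $G$ be generated by the $g_j$ and put $V_g=\mathrm{span}\{\e_j:g_j=g\}$. For $u\in V_g$ and $v\in V_h$, relation (R1) applied to $u\ot v\ot z$ reads
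$$\sum_{k\in G} kgz\ot(gv)_k\ot u=ghz\ot gv\ot u,$$
where $(gv)_k$ is the component of $gv$ in $V_k$. Taking $u\neq0$, we see that $(gv)_k\neq0$ forces $kg=gh$. Thus $g_jV_h\subseteq V_{g_j\tr h}$ for all $h$, with equality because $g_j$ is invertible.

\subsection{Braid group images}

The next result contains Theorem \ref{main}(2). Its proof uses nothing about the scalars in \eqref{proj} and \eqref{action} except that they are nonzero.

\begin{theorem}\label{va}
For every finite-dimensional twisted Yetter-Drinfeld module $V$ over any group $G$, and every $n$, the group $\rho(\B_n)$ is virtually abelian.
\end{theorem}

\begin{proof}
Fix an ordered basis of each $V_x$, so that every isomorphism $V_x\to V_y$ has a determinant. Call $s\in GL(V)$ a \textbf{lift} of $g\in G$ if, for each $x\in X$, the restriction of $s$ to $V_x$ is a scalar multiple of $\pi(g)\colon V_x\to V_{g\tr x}$ and has determinant $1$. The scalar may depend on $x$, and there are $\dim V_x$ choices for it. So each $g$ has a finite, nonempty set of lifts.

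By \eqref{proj} and the multiplicativity of determinants, a lift of $g$ times a lift of $h$ is a lift of $gh$. Equation \eqref{proj} also shows that $\pi(1)$, and hence $\pi(g^{-1})\pi(g)$, is scalar on each $V_x$, so the inverse of a lift of $g$ is a lift of $g^{-1}$. Let $S$ be the finite set of all lifts of elements of $X$. If $s,t$ are lifts of $x,y\in X$, then $sts^{-1}$ is a lift of $x\tr y\in X$. By Lemma \ref{key}(a), the group $H=\langle S\rangle$ is virtually abelian.

Let $M\subseteq GL(V^{\ot n})$ be the group of operators
$$\lambda\,P\circ(h_1\ot\cdots\ot h_n),$$
where $\lambda\in\C^\times$, $h_j\in H$, and $P$ permutes the tensor factors. It is a quotient of $\C^\times\times(H^n\rtimes\mathfrak S_n)$, so it is virtually abelian. By \eqref{action}, $\rho(\sigma_i)$ permutes the summands $V_\x$ and agrees on each of them with some element of $M$. This property passes to products and inverses, so every braid has it.

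The braids that map every $V_\x$ to itself form a subgroup $K$ of finite index in $\B_n$. The image of $K$ in $GL(V_\x)$ lies in the image of the stabilizer of $V_\x$ in $M$, and is therefore virtually abelian. Since $\rho(K)$ embeds in the product of these finitely many images, $\rho(K)$ is virtually abelian, and hence so is $\rho(\B_n)$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
The lifts also recover the monomial modules of \cite[Theorem 4.15]{GR}, which were the intermediate step there. Suppose that $X$ generates $G$ and that $V$ is unitary, \emph{i.e.}, the $V_x$ are orthogonal and the $\pi(g)$ are unitary. With orthonormal bases, the lifts are unitary. The elements of $\Zz(H)$ that preserve every $V_x$ form an abelian subgroup of finite index in $H$, so $V$ has a homogeneous basis of common eigenvectors for this subgroup. The $H$-orbits of the corresponding lines form a finite set $\mathcal L$ of homogeneous lines, which every $\pi(g)$ permutes. The external orthogonal sum $W=\bigoplus_{L\in\mathcal L}L$ is then a monomial twisted Yetter-Drinfeld module. The addition map $W\to V$ is a surjective morphism, and its adjoint embeds $V$ in $W$.
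\end{remark}

\subsection{Braidings of finite order}\label{finiteorder}

This supplement goes beyond Theorem \ref{main}. Write $\Gamma'$ for the commutator subgroup of a group $\Gamma$, and $\PP_n$ for the pure braid group. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\Zz(\Gamma)$ has finite index in $\Gamma$, then $\Gamma'$ is finite (Schur; see \cite[10.1.4]{Ro}).
\item[(F2)] If $N$ is a finite normal subgroup of $\Gamma$ and $E$ is a uniquely divisible abelian group with trivial action, then inflation $H^*(\Gamma/N,E)\to H^*(\Gamma,E)$ is an isomorphism. This follows from the Hochschild-Serre spectral sequence, since $H^k(N,E)=0$ for $k>0$ \cite[III.10 and VII.6]{Br}.
\item[(F3)] $\PP_n$ is generated by finitely many $\B_n$-conjugates of $\sigma_1^2$ \cite[Section 1.3]{KT}.
\end{enumerate}

The idea is that, up to roots of unity, the scalars in the braid action can be made to depend only on conjugacy classes. Compare the reduction of $\omega$ to roots of unity in \cite{ERW}, and the computation of the rational cohomology of finite racks in \cite{EG}.

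\begin{prop}\label{pure}
For $V$ as in Theorem \ref{va}, the group $\rho(\PP_n)'$ is finite. If $c$ has finite order, then $\rho(\B_n)$ is finite.
\end{prop}

\begin{proof}
Replacing $G$ by $\langle X\rangle$ does not change $\rho$, and makes $G'$ finite by Lemma \ref{key}(a) and (F1). Let $E$ be the quotient of $\C^\times$ by the roots of unity, a uniquely divisible group, and write $[\lambda]\in E$ for the class of $\lambda$.

\emph{Step 1: adjusting $\omega$.} For $\eta\colon G\times G\to\C^\times$, replace $\omega(g,h,k)$ and $\pi(g)|_{V_x}$ by
$$\omega(g,h,k)\,\frac{\eta(h,k)\,\eta(g,hk)}{\eta(gh,k)\,\eta(g,h)}\qquad\text{and}\qquad\frac{\eta(g\tr x,g)}{\eta(g,x)}\,\pi(g)|_{V_x}.$$
Substitution shows that \eqref{proj} still holds, and that \eqref{action} is conjugated by the operator acting on $V_\x$ as $\prod_{j=2}^n\eta(x_1\cdots x_{j-1},x_j)$. By (F2) we may thus assume that the $E$-valued cocycle $[\omega]$ is inflated from a normalized cocycle on $G/G'$. Then $[a_i(\x)]$ and $[\gamma_{g,h}(x)]$ depend only on the cosets modulo $G'$ of the group elements involved, and $[\gamma_{g,h}(x)]=1$ for $h\in G'$.

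\emph{Step 2: adjusting $\pi$.} For a conjugacy class $C\subseteq X$ put $V_C=\bigoplus_{x\in C}V_x$. Choose a $(\dim V_C)$-th root of $\det(\pi(g)|_{V_C})$, and denote it by $\kappa(g,x)$ for all $x\in C$. Since $[\gamma_{g,h}(x)]$ is constant on $C$ and $E$ is torsion-free, taking determinants of \eqref{proj} on $V_C$ gives
\begin{equation}\label{kappa}
[\kappa(gh,x)]=[\gamma_{g,h}(x)]\,[\kappa(g,x)]\,[\kappa(h,x)].
\end{equation}
So $[\kappa(-,x)]$ is a homomorphism on the finite group $G'$, and is trivial there. By \eqref{kappa} again, $[\kappa(g,x)]$ depends only on $gG'$ and the conjugacy class of $x$. Define $\tau(g)=\kappa(g,x)^{-1}\pi(g)$ on $V_x$. Then
\begin{equation}\label{tau}
\tau(gh)=\tau(g)\tau(h)\quad\text{on each $V_x$, up to a root of unity.}
\end{equation}

\emph{Step 3: commutators.} On a summand $V_\y$, the generator $\sigma_i$ applies $\tau(y_i)$ to the factor $i+1$, exchanges the factors $i$ and $i+1$, and multiplies by $b_i(\y)=a_i(\y)\kappa(y_i,y_{i+1})$. Both $y_iG'$ and $[b_i(\y)]$ depend only on the conjugacy classes of $y_1,\ldots,y_n$, and $\sigma_i$ merely transposes two of these classes.

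Fix $\x\in X^n$. Apply a word $w$ in the $\sigma_i^{\pm1}$ to $V_\x$ letter by letter, letting $\sigma_i^{-1}$ undo the operations just described. If $w$ represents a pure braid, then \eqref{tau} gives
$$\rho(w)|_{V_\x}=\lambda\,\tau(g_1)\ot\cdots\ot\tau(g_n)\quad\text{up to a root of unity.}$$
Here $\lambda$ is the product of the scalars $b_i(\y)^{\pm1}$ encountered, and $g_j$ is the product of the elements $y_i^{\pm1}$ applied to the $j$-th vector. A pure word returns each vector to its position and restores the tuple of conjugacy classes. Hence
$$w\longmapsto([\lambda],g_1G',\ldots,g_nG')\in E\times(G/G')^n$$
is a homomorphism on the preimage of $\PP_n$ in the free group on the $\sigma_i$. Its target is abelian. So every $\beta\in\PP_n'$ acts on $V_\x$ as a root of unity times $\tau(g_1)\ot\cdots\ot\tau(g_n)$, with all $g_j\in G'$.

If $\beta$ also lies in the finite index subgroup $K$ preserving every $V_\x$, then by \eqref{tau} the operator $\rho(\beta)^{|G'|}$ is a root of unity on each $V_\x$. Therefore every element of $\rho(\PP_n)'$ has finite order. The group $\rho(\B_n)$ is finitely generated and virtually abelian, so it has a torsion-free subgroup of finite index. It follows that $\rho(\PP_n)'$ is finite.

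Finally, if $c$ has finite order, then by (F3) the abelian group $\rho(\PP_n)/\rho(\PP_n)'$ is generated by finitely many elements of finite order. So $\rho(\PP_n)$ is finite, and so is $\rho(\B_n)$.
\end{proof}

\section{Discussion}

In both families the proof finds a finite set of operators closed under conjugation. It lies in $GL(V^{\ot n})$ in the Gaussian case and in $GL(V)$ in the group-type case. We do not know how to produce such a set from a general unitary BVS, and the argument does not settle Conjecture \ref{conj}. Two questions arise.

\begin{enumerate}
\item Galindo and Rowell ask whether part (a) of Conjecture \ref{conj} implies part (b) \cite[Section 5]{GR}. By (F3), part (b) holds whenever $\rho(\PP_n)'$ is finite. Which unitary BVSs, beyond those treated here, have this property?
\item It is conjectured in \cite{GR2} that all unitary BVSs are generated by monomial, group-type and twisted group-algebra solutions. Can the twisted group-algebra solutions of infinite order be rescaled block by block so that Lemma \ref{key} applies?
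\end{enumerate}

\end{document}
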